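\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Gam}{\Gamma}
\newcommand{\Lam}{\Lambda}
\newcommand{\mc}{\mathcal}
\newcommand{\conj}{\overline}

\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Tr}{Tr}

\title{Finiteness of arithmetic complex hyperbolic triangle groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Stover proved that only finitely many complex hyperbolic triangle groups with rational angular invariant are arithmetic lattices in $\PU(2,1)$, provided that the lattice is nonuniform or the triangle is right or equilateral. We give one short proof of all three results by taking the norm of a Vandermonde determinant. The proof is effective, and it needs no hypothesis on the shape of the triangle or on its angular invariant.
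\end{abstract}


\section{Introduction}\label{intro}

The first nonarithmetic lattices in $\PU(2,1)$ were found by Mostow among the groups generated by three complex reflections \cite{Mostow}. When the walls of the reflections meet in pairs, such a group is called a \emph{complex hyperbolic triangle group}. We call it \emph{arithmetic} if its image in $\PU(2,1)$ is an arithmetic lattice. Definitions are in $\S\S$\ref{triangle groups}--\ref{arithmetic}.

Takeuchi showed that only finitely many Fuchsian triangle groups are arithmetic \cite{Takeuchi}; see \cite{NV, McMullen} for later proofs. A complex triangle has a continuous parameter besides its angles, the \emph{angular invariant} $\psi$, which is said to be \emph{rational} when $\psi \in \Q\pi$. For rational $\psi$, Stover proved the analogue of Takeuchi's theorem in three cases \cite[Theorems 1.1, 1.6 and 1.7]{Stover}, each by its own method. For nonuniform lattices he used the fact that the defining field is imaginary quadratic, for right triangles Takeuchi's classification, and for equilateral triangles Iwaniec's sieve estimate for Jacobsthal's function \cite{Iwaniec}. The following theorem, proved in $\S$\ref{finiteness}, contains all three finiteness statements.

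\begin{thm}\label{main}
Up to conjugacy in $\U(2,1)$, only finitely many complex hyperbolic triangle groups are arithmetic.
\end{thm}

Here the generators have arbitrary finite orders, vertices may be ideal, and neither the angles nor $\psi$ need be rational multiples of $\pi$. Theorem \ref{main} follows quickly from a bound on the degree of the defining field.

\begin{thm}\label{degree}
The totally real field $F$ that defines an arithmetic complex hyperbolic triangle group satisfies $[F:\Q] < 2^{164}$.
\end{thm}

To prove this, we evaluate all monomials of a fixed degree in the nine matrix entries at suitable words of bounded length, and take the determinant. The result is a nonzero algebraic integer that does not depend on the choice of basis. In a basis of polar vectors we see that it is bounded, and in an orthonormal basis for each definite conjugate of the hermitian form we see that its other conjugates are small. Its norm is at least one, so there cannot be many conjugates. The determinant is studied in $\S$\ref{vandermonde}. Apart from textbook algebra, the only result used for Theorems \ref{main} and \ref{degree} is the Borel density theorem.

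Two of Stover's theorems also restrict the invariants of the triangle. We recover these restrictions at the end of $\S$\ref{finiteness}.

\begin{thm}[Stover]\label{restrictions}
Let $\Gam$ be an arithmetic complex hyperbolic triangle group.
\begin{enumerate}
\item If $\Gam$ is nonuniform, then $e^{i\psi}$ belongs to a biquadratic number field.
\item If the angles are $\pi/2$, $\pi/q$, $\pi/r$ with $q, r \in \{2, 3, \dots, \infty\}$, then the $(2,q,r)$ triangle group is an arithmetic Fuchsian group.
\end{enumerate}
\end{thm}

Playing the integrality of a Vandermonde determinant against its size is an idea of Fekete \cite{Fekete}. The closest argument for linear groups is the proof by Chen, Hurtado and Lee \cite{CHL} of Breuillard's height gap theorem \cite{Breuillard}. They also take the norm of a nonzero number that is small at all unitary conjugates, and we owe this scheme to them. Their number comes from Thom's almost laws, and its nonvanishing from the dominance of word maps and escape from subvarieties. With a determinant, these steps reduce to counting monomials and to linear algebra.

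The height gap implies the arithmetic Margulis lemma of Fr\k{a}czyk, Hurtado and Raimbault \cite{FHR}. Fisher and Hurtado used that lemma to bound the degree for real hyperbolic reflection groups, and suggested that their ideas might apply to complex hyperbolic lattices generated by torsion \cite{FH}. That would be another route to a degree bound here, but we use neither the lemma nor the height gap. The passage from bounded degree and bounded traces to finiteness is standard; see, for example, \cite{BMR}.


\section{Complex hyperbolic triangle groups}\label{triangle groups}

A general reference is \cite{Goldman}. Fix a hermitian form $h$ of signature $(2,1)$ on $\C^3$, linear in the first variable, with unitary group $\U(2,1)$. The negative lines form the complex hyperbolic plane $\mathbf H_\C^2$. For $j = 1,2,3$, take a vector $v_j$ with $h(v_j,v_j) = 1$ and a root of unity $\eta_j \neq 1$, and put
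\begin{equation}\label{reflection}
P_j z = h(z,v_j)\, v_j, \qquad R_j = 1 + (\eta_j - 1) P_j .
\end{equation}
Then $R_j$ is the \emph{complex reflection} with \emph{polar vector} $v_j$ and \emph{reflection factor} $\eta_j$. Its \emph{wall} consists of the negative lines orthogonal to $v_j$.

The group $\Gam = \langle R_1, R_2, R_3 \rangle$ is a \emph{complex hyperbolic triangle group} if the walls are distinct and any two meet in $\mathbf H_\C^2$ or on its boundary. In that case $|h(v_i,v_j)| \leq 1$ for all $i,j$, which is the only consequence of the geometry that we need. With indices taken modulo $3$, set
\[
c_j = |h(v_j,v_{j+1})|^2, \qquad t = h(v_1,v_2)\, h(v_2,v_3)\, h(v_3,v_1).
\]
The \emph{angles} $\theta_j \in [0,\pi/2]$ are given by $\cos^2\theta_j = c_j$, and the \emph{angular invariant} is $\psi = \arg t$. For a right triangle $t = 0$, and we take $\psi = 0$. From \eqref{reflection} we get
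\begin{equation}\label{traces}
c_j = \Tr(P_j P_{j+1}), \qquad t = \Tr(P_3 P_2 P_1).
\end{equation}

By the Borel density theorem \cite{Borel}, a lattice in $\PU(2,1)$ is Zariski dense in $\PGL_3(\C)$. We use this in the following form.

\begin{thm}[Borel]\label{density}
If a subgroup of $\U(2,1)$ maps onto a lattice in $\PU(2,1)$, then no nonzero homogeneous polynomial on $\M_3(\C)$ vanishes on it.
\end{thm}

A \emph{word of length $\ell$} will mean a product of $\ell$ factors from $\{R_1,R_2,R_3\}$. The generators have finite order, so every element of $\Gam$ is a word. The second part of the next lemma is well known; compare \cite{Pratoussevitch}.

\begin{lem}\label{basis}
Let $\Gam$ be a complex hyperbolic triangle group whose image in $\PU(2,1)$ is a lattice.
\begin{enumerate}
\item The vectors $v_1,v_2,v_3$ form a basis, and in this basis the entries of a word of length $\ell$ have absolute value at most $3^\ell$.
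\item The traces of the seven words $R_j$, $R_jR_{j+1}$, $R_3R_2R_1$ determine $(R_1,R_2,R_3)$ up to conjugacy in $\U(2,1)$.
\end{enumerate}
\end{lem}

\begin{proof}
The span of the $v_j$ is $\Gam$-invariant, and $\Gam$ spans $\M_3(\C)$ by Theorem \ref{density}, so the $v_j$ form a basis. Since $R_j v_i = v_i + (\eta_j - 1) h(v_i,v_j) v_j$, each $R_j$ has operator norm at most $3$ for the $\ell^1$-norm in this basis. This gives (1).

We have $\eta_j = \Tr R_j - 2$. Expanding the other four words by \eqref{reflection} and using \eqref{traces}, we recover the $c_j$ and then $t$. Multiplying the $v_j$ by scalars of modulus one, we can make any two of the numbers $h(v_j,v_{j+1})$ nonnegative. If $t = 0$ we can thus make all three nonnegative, and otherwise $t$ determines the third. Hence the traces determine the Gram matrix of suitably scaled polar vectors. Two bases with the same Gram matrix differ by an element of $\U(2,1)$, which proves (2).
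\end{proof}


\section{Arithmetic subgroups of $\U(2,1)$}\label{arithmetic}

Let $E \subset \C$ be a totally imaginary quadratic extension of a totally real field $F$, let $\mc O_E$ be its ring of integers, and put $d = [F:\Q]$. We call an embedding $\sigma : E \to \C$ \emph{nontrivial} if it is neither the inclusion nor its complex conjugate. There are $2d-2$ of these.

Let $A \subset \M_3(\C)$ be a central simple $E$-algebra with $A \otimes_E \C = \M_3(\C)$ that is stable under the $h$-adjoint involution. For each $\sigma$, this involution induces on $A \otimes_\sigma \C \cong \M_3(\C)$ the adjoint involution of a hermitian form $h_\sigma$. We require $h_\sigma$ to be definite for every nontrivial $\sigma$. Finally, let $\mc O$ be an $\mc O_E$-order in $A$ and set $\Lam = \mc O^\times \cap \U(2,1)$. A lattice in $\PU(2,1)$ is \emph{arithmetic}, defined by $E/F$, if it is commensurable with the image of such a $\Lam$. This includes both the first type, where $A \cong \M_3(E)$, and the second, where $A$ is a division algebra. In either case, elements of $A$ have characteristic polynomials in $E[T]$.

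The definition only describes $\Gam$ up to scalars and finite index. A standard use of the Skolem--Noether theorem removes both ambiguities. In particular it shows that $\Gam$ is of the first type, which was proved differently in \cite{Stover}.

\begin{lem}\label{model}
Let $\Gam$ be an arithmetic complex hyperbolic triangle group defined by $E/F$. In a suitable basis $\Gam \subset \GL_3(E)$, and:
\begin{enumerate}
\item for each prime $\mathfrak p$ of $E$, some $\GL_3(E)$-conjugate of $\Gam$ has $\mathfrak p$-integral entries;
\item for each nontrivial $\sigma$, some $\GL_3(\C)$-conjugate of $\sigma(\Gam)$ lies in $\U(3)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\conj\Gam$ and $\conj\Lam$ for the images in $\PU(2,1)$. Choose a finite index normal subgroup of $\conj\Gam$ contained in $\conj\Lam$, and let $\Lam_0$ be its preimage in $\Lam$. For $u \in \Lam_0$ we have $R_j u R_j^{-1} = \lambda u'$ with $u' \in \Lam_0$ and $\lambda \in \C$. If $\Tr u \neq 0$, then $\lambda = \Tr u / \Tr u' \in E$, so $R_j u R_j^{-1} \in A$. A linear form $f$ vanishing on all such $u$ is zero, by Theorem \ref{density} applied to $f \cdot \Tr$. Hence these $u$ span $\M_3(\C)$ over $\C$, and so span $A$ over $E$. Thus $R_j A R_j^{-1} = A$.

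By Skolem--Noether, $xR_j \in A$ for some $x \in \C^\times$. Its characteristic polynomial $(T-x)^2(T - x\eta_j) \in E[T]$ has $x$ as its only repeated root, so $x \in E$. Therefore $\Gam \subset A$. As $R_1 - 1$ is nonzero and singular, $A$ is not a division algebra. Hence $A \cong \M_3(E)$, and after a change of basis $A = \M_3(E)$. Now (2) holds because $\sigma(\Gam)$ preserves $h_\sigma$.

Every $\gamma$ in a finite index subgroup of $\Gam$ has the form $\lambda u$ with $u \in \Lam$ and $\lambda$ a scalar, necessarily in $E$. Since $\det\gamma$ is a root of unity and $\det u$ is a unit, $\lambda^3$ is a unit. Thus $\lambda \in \mc O_E$ and $\gamma \in \mc O$. It follows that the $\mc O_E$-module $\sum_{\gamma \in \Gam} \gamma\, \mc O_E^3$ is finitely generated. Its localization at $\mathfrak p$ is $\Gam$-invariant and free of rank three, and a basis for it gives (1).
\end{proof}


\section{A Vandermonde determinant for matrices}\label{vandermonde}

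Fix $k = 2^{18}$. Let $m_1, \dots, m_N$ be the monomials of degree $k$ in the entries $x_{ij}$ of a $3 \times 3$ matrix, so that
\[
N = \binom{k+8}{8} \leq (k+1)^8 < 2^{145}.
\]
Let $m(g) \in \C^N$ be the column vector with entries $m_a(g)$, and define
\[
D(g_1, \dots, g_N) = \det\big( m(g_1), \dots, m(g_N) \big).
\]
This is a polynomial with integer coefficients in the entries of the matrices $g_b$.

\begin{lem}\label{small}
The value of $D$ is unchanged when all $g_b$ are conjugated by the same element of $\GL_3(\C)$. If all $g_b$ lie in $\U(3)$, then $|D(g_1,\dots,g_N)| \leq 2^{-N}$.
\end{lem}

\begin{proof}
We have $m(BgB^{-1}) = \rho(B)\, m(g)$ for a representation $\rho$ of $\GL_3(\C)$, so conjugation by $B$ multiplies $D$ by $\det\rho(B)$. This character is trivial on scalars and on the perfect group $\SL_3(\C)$, hence trivial.

The entries of a unitary matrix satisfy $|x_{ij}| \leq 1$ and
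\[
|x_{11}x_{12}| \leq \tfrac12 \big( |x_{11}|^2 + |x_{12}|^2 \big) \leq \tfrac12 .
\]
So on $\U(3)$ every monomial is bounded by $1$, and those divisible by $(x_{11}x_{12})^{k/4}$ are bounded by $2^{-k/4}$. The number of the latter is $\binom{k/2+8}{8} \geq N/2^8$. Each of the $N!$ terms of the determinant uses every monomial exactly once, so
\[
|D| \leq N!\; 2^{-kN/2^{10}} \leq \big( N\, 2^{-256} \big)^N \leq 2^{-N}. \qedhere
\]
\end{proof}

\begin{lem}\label{nonzero}
If the image of $\Gam = \langle R_1,R_2,R_3 \rangle$ in $\PU(2,1)$ is a lattice, then $D(g_1,\dots,g_N) \neq 0$ for some words $g_b$ of length less than $N$.
\end{lem}

\begin{proof}
Let $W_\ell \subseteq \C^N$ be the span of the vectors $m(g)$ for words $g$ of length at most $\ell$. There are linear maps $L_j$ with $m(R_jg) = L_j\, m(g)$ for all $g$, and
\[
W_{\ell+1} = W_\ell + L_1W_\ell + L_2W_\ell + L_3W_\ell .
\]
If $W_{\ell+1} = W_\ell$, then $W_\ell$ contains $m(g)$ for every $g \in \Gam$, so $W_\ell = \C^N$ by Theorem \ref{density}. Thus the dimensions increase strictly from $\dim W_0 = 1$ until they reach $N$, and $W_{N-1} = \C^N$.
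\end{proof}


\section{Finiteness results}\label{finiteness}

Throughout this section, $\Gam$ is an arithmetic complex hyperbolic triangle group, written in the basis of Lemma \ref{model}.

\begin{proof}[Proof of Theorem \ref{degree}]
Choose words $g_b$ as in Lemma \ref{nonzero} and put $\delta = D(g_1,\dots,g_N) \in E^\times$. We use the conjugation invariance of $D$ three times. By Lemma \ref{model}(1), $\delta$ is integral at every prime, so $\delta \in \mc O_E$. By Lemmas \ref{model}(2) and \ref{small}, $|\sigma(\delta)| \leq 2^{-N}$ for each nontrivial $\sigma$. By Lemma \ref{basis}(1), $|\delta| \leq N!\, 3^{kN^2} \leq (N 3^{kN})^N$. Therefore
\[
1 \leq |\mathrm{Norm}_{E/\Q}(\delta)| \leq \big( N 3^{kN} \big)^{2N}\, 2^{-N(2d-2)} .
\]
It follows that $2^{d} \leq 2N\, 3^{kN} \leq 4^{kN}$, so $d \leq 2kN < 2^{164}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\alpha$ be the trace of a word of length at most three. By Lemma \ref{model}(1) and Theorem \ref{degree}, it is an algebraic integer of degree less than $2^{165}$. Lemma \ref{basis}(1) gives $|\alpha| \leq 81$, and Lemma \ref{model}(2) gives $|\sigma(\alpha)| \leq 3$ for nontrivial $\sigma$. The minimal polynomial of $\alpha$ thus has bounded degree and bounded integer coefficients, so $\alpha$ lies in a finite set independent of $\Gam$. Lemma \ref{basis}(2) completes the proof.
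\end{proof}

It remains to derive the restrictions for nonuniform lattices and right triangles.

\begin{proof}[Proof of Theorem \ref{restrictions}]
We have $\eta_j = \det R_j \in E$, so $P_j \in \M_3(E)$. By \eqref{traces}, $t \in E$ and $c_j \in E \cap \R = F$.

If $d > 1$, the unitary group of $A$ is compact at a real place of $F$, hence anisotropic, and the lattice is uniform by Godement's criterion \cite{BHC}. So in case (1), $F = \Q$ and $E$ is imaginary quadratic. We may assume $t \neq 0$. Then $|t|^2 \in \Q$, and $e^{i\psi} = t/|t|$ lies in $E(|t|)$. This field is either biquadratic or equal to $E$, which proves (1).

For (2), we have $c_1 = t = 0$. In the basis $v_1,v_2,v_3$, the matrix of $P_1+P_2+P_3$ is the transposed Gram matrix. Since $h$ has signature $(2,1)$,
\[
\kappa = \det(P_1+P_2+P_3) = 1 - \cos^2(\pi/q) - \cos^2(\pi/r) < 0 .
\]
Hence $1/q + 1/r < 1/2$, and the $(2,q,r)$ triangle group is Fuchsian. Takeuchi's criterion says that it is arithmetic if and only if $\kappa$ is positive under every nonidentity embedding of $\Q(\cos^2(\pi/q), \cos^2(\pi/r))$ into $\R$; see \cite[Theorem 1]{Takeuchi} or \cite[\S1]{NV}. Such an embedding extends to a nontrivial embedding $\sigma$ of $E$. Each $\sigma(P_j)$ is an eigenprojection of $\sigma(R_j)$, so it is an orthogonal projection for the definite form $h_\sigma$. The sum of the $\sigma(P_j)$ is therefore positive semidefinite, and $\sigma(\kappa) \geq 0$. As $\kappa \neq 0$, we get $\sigma(\kappa) > 0$.
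\end{proof}

\begin{rem}
The assumption in Theorem \ref{restrictions}(2) that the angles are submultiples of $\pi$ is tacit in \cite{Stover}, and it cannot be dropped. The lattice of \cite{Mostow86} with weights $(3,3,3,3,8)/10$ is arithmetic and is generated by three reflections of order five with $c_1 = 0$ and $c_2 = c_3 = 1/(4\sin^2(\pi/5))$. Two of its angles lie strictly between $\pi/6$ and $\pi/5$. Theorem \ref{main} applies to such triangles as well.
\end{rem}

All constants above are explicit, so the proof confines the arithmetic complex hyperbolic triangle groups to a computable finite list of candidates. We have not tried to optimize them, and the list is far too long to yield a classification.


\end{document}
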